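\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\one}{\mathbf 1}
\newcommand{\BRST}{\mathrm{BRST}}

\title{BV complexes, Lie-Rinehart pairs, and the Felder-Kazhdan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder and Kazhdan conjectured that the BRST cohomology of a function on a smooth affine variety is the cohomology of the Lie-Rinehart pair formed by its Jacobian ring and its gauge symmetries. We disprove the conjecture. For $x_1x_2x_3$, Lie-Rinehart cohomology vanishes above degree three, while BRST cohomology is nonzero in infinitely many degrees. For an arbitrary function, we show that the enveloping algebra of the strong homotopy Lie-Rinehart pair underlying the BV complex has bounded cohomology if and only if the critical locus is a local complete intersection, in which case the conjecture holds. We deduce that the natural comparison map fails to be an isomorphism near every non-isolated critical point at which all symmetries vanish and have nilpotent linear part.
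\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Batalin-Vilkovisky (BV) formalism assigns a complex of observables to an action with degenerate critical points. This complex is usually understood as a model for the quotient of the critical locus by the gauge symmetries. In the algebraic setting, the action is a function $S_0$ on a smooth affine variety $X$. Its Jacobian ring $J$, together with the module $\g$ of its symmetries modulo the trivial ones, is a Lie-Rinehart (LR) pair. One thus expects the BV complex to be the Chevalley-Eilenberg complex of $(J,\g)$, suitably derived.

Felder and Kazhdan \cite{FK} constructed the BV complex without regularity assumptions, and showed that its cohomology $H_\BRST$ depends only on $(X,S_0)$. They conjectured that
\begin{equation}\label{conj}
H^p_\BRST\cong H^p(J,\g)\qquad\text{for all }p\geq 0,
\end{equation}
and proved this for $p\leq 1$. As they point out, the de Rham complex of $(J,\g)$ is the appropriate one only for projective $\g$. We use the standard general definition $H^p(J,\g)=\op{Ext}^p_U(J,J)$, where $U$ is the enveloping algebra of Rinehart \cite{Ri}. The same expectation motivates the BV resolutions of Pi\v{s}talo \cite[Section 6]{Pi}, in which $\g$ is replaced by a free resolution with a strong homotopy (SH) LR structure, as in \cite{LL}. Their cohomology, denoted by $H_{\rm res}(J,\g)$, is another candidate for the right-hand side of \eqref{conj}. In the Hamiltonian setting, a comparison of this kind was obtained for irreducible constraints in \cite{Kj}. The interpretation of the complex of \cite{FK} through an $L_\infty$-algebroid is developed in \cite{Gr}.

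We show that \eqref{conj} is false, for any of these definitions. For $S_0=x_1x_2x_3$, Theorem \ref{xyz} gives
\[
\dim H^5(J,\g)=0,\qquad \dim H^5_\BRST=1,\qquad \dim H^5_{\rm res}(J,\g)=3 .
\]
Moreover, $H^p(J,\g)=0$ for $p\geq4$, whereas $H^p_\BRST\neq0$ for infinitely many $p$.

The failure has a general cause. The BV complex determines a SH LR pair $(J,E)$ with $H^0(E)=\g$. Its enveloping algebra $\cU$ satisfies $H^0(\cU)=U$ and $H_\BRST=\op{Ext}_\cU(J,J)$, which yields a comparison map $\gamma:H(J,\g)\to H_\BRST$. By Theorem \ref{lci}, there are only two possibilities. If $J$ is a local complete intersection, then $\cU\simeq U$ and $\gamma$ is bijective. Otherwise, $\cU$ has cohomology in infinitely many degrees. The proof compares growth rates. Ghosts are dual to the generators of a Koszul-Tate resolution, so they are counted by the deviations of $J$, shifted by three. If $P(t)$ is the Poincar\'e series of a residue field, the fiber of $\cU$ therefore grows like $P(t)^{1/t^3}$. The fiber of a bounded complex grows at most like $P(t)$.

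Theorem \ref{nil} shows that BRST cohomology detects this difference whenever the symmetries vanish at a non-isolated critical point and have nilpotent linear parts there. For instance, for a homogeneous polynomial with finite linear symmetry group, $\gamma$ is bijective on all principal open sets if and only if the projective hypersurface is smooth. We do not determine whether $\gamma$ can be bijective on all such sets for some critical locus which is not a local complete intersection and falls outside Theorem \ref{nil}.

Sections \ref{pair} and \ref{env} introduce $E$, $\cU$ and $\gamma$. Theorems \ref{lci} and \ref{nil} are proved in sections \ref{ci} and \ref{nilp}. Section \ref{example} treats $x_1x_2x_3$ and is independent of these two. The appendix contains the estimates on Poincar\'e series.

\subsection*{Notation}
The ground field $k$ has characteristic zero, and differentials have degree $+1$. Terminology for dg and SH LR pairs follows \cite{Pi}. Modules are left modules unless stated otherwise. The cotangent complex is denoted by $\mathbb L$, and $\preceq$ is the coefficientwise inequality of power series.

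\section{The SH LR pair of a BV complex}\label{pair}

We first recall the construction of \cite{FK} and identify its linear part.

Let $X=\op{Spec}O$ be smooth and $S_0\in O$. Let $K=\op{Sym}_O(\op{Der}(O)[1])$ be the Koszul complex, with $\delta\xi=\xi(S_0)$. A \emph{symmetry} is a vector field which annihilates $S_0$. Set
\[
J=H^0(K),\qquad \g=H^{-1}(K).
\]
Thus $\g$ consists of symmetries modulo the span of the fields $\xi(S_0)\eta-\eta(S_0)\xi$. The commutator makes $(J,\g)$ a LR pair.

Choose a Koszul-Tate resolution $R=(K[b_a],\delta)$ of $J$, with $|b_a|\leq-2$ and finitely many $b_a$ in each degree. Adjoin \emph{ghosts} $c^a$ of degree $-1-|b_a|$. Let $\mathcal B$ be the completion of $R[c^a]$ for the filtration by the degree of ghost monomials, and let $I$ be the closed ideal generated by the ghosts. The Schouten bracket extends to $\mathcal B$, with $c^a$ conjugate to $b_a$. By \cite[Theorem 1.2 and Section 4]{FK}, there is $S\in\mathcal B^0$ with
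\begin{equation}\label{master}
\{S,S\}=0,\qquad S\equiv S_0+\sum_a\pm\,\delta(b_a)c^a\mod I^2,
\end{equation}
such that $d=\{S,-\}$ induces $\delta$ on $R=\mathcal B/I$. The cohomology $H_\BRST=H(\mathcal B,d)$ is independent of the choices.

The function $S$ is constructed recursively. At each step, the leading term of $\{S,S\}$ is a $\delta$-boundary, and $S$ is corrected by a primitive. Hence, if a linearly reductive group acts on the data and scales $S_0$ by a character, $d$ can be chosen equivariant.

\begin{lemma}\label{linear}
The differential $d$ descends to $C=J[c^a]$, and $\mathcal B\to C$ is a quasi-isomorphism. Thus $C$ is the Chevalley-Eilenberg complex of a SH LR pair $(J,E)$, where $E$ is free on generators $e_a$ of degree $|b_a|+2$. For a suitable choice of signs of the generators:
\begin{enumerate}
\item as a complex, $E=(J\otimes_R\Omega_{R/K})[-2]=\mathbb L_{J/K}[-2]$;
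\item if $|e_a|=0$, the operator $[e_a,-]$ on $E$ is induced by a derivation of $R$ which commutes with $\delta$ and restricts on $K$ to the Lie derivative along $\delta b_a$;
\item $H^0(E)=\g$ as LR algebras over $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\in R^{<0}$, the element $dr-\delta r$ lies in $I$ and has degree at most zero. Each of its monomials therefore has a factor in $R^{<0}$. It follows that the kernel of $\mathcal B\to C$ is the closed ideal generated by $R^{<0}$ and $dR^{<0}$, which is $d$-stable. The associated graded map is the quasi-isomorphism $R\otimes k[c^a]\to J\otimes k[c^a]$, and both filtrations are complete. This proves the first assertion.

We have $dc^a=\pm\partial S/\partial b_a$. By \eqref{master}, the part of this expression which is linear in the ghosts is transposed to the linearization of $\delta$, which gives (1).

For (2), consider $\lambda=[d,\partial/\partial c^a]=\pm\{db_a,-\}$. It is a degree zero derivation of the product and the bracket, and commutes with $d$. It preserves $I$ for degree reasons, so it induces a derivation of $R$. On $K$ this derivation is $\pm\{\delta b_a,-\}$. Apply $\lambda$ to the constants $\{c^{a'},b_{a''}\}$. We find that its action on $J\otimes_R\Omega_{R/K}$ is dual to its action on the part of $C$ linear in the ghosts. By definition, the dual of the latter action is $[e_a,-]$.

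Finally, $R$ is exact in degrees $-1$ and $-2$, so $e_a\mapsto\delta b_a$ identifies $H^0(E)$ with $H^{-1}(K)$. By (2), it respects anchors and brackets.
\end{proof}

\section{Enveloping algebras and the comparison map}\label{env}

In this section both sides of \eqref{conj} are written as Ext groups. We use the rectification of \cite[Section 4]{Pi}, which is valid over any base; see also \cite{Nu}. It gives a dg LR algebra $\fL=\mathcal L_JC_J(E)$ over $J$, which is a non-positively graded cell complex of $J$-modules, and a linear SH quasi-isomorphism $E\rightsquigarrow\fL$. Denote the enveloping algebras by
\[
\cU=U(J,\fL),\qquad U=U(J,\g).
\]
Their presentations show that $H^0(\cU)=U$. Both are filtered by order. The algebra $\op{gr}U$ is a quotient of $\op{Sym}_J\g$, so $U$ is Noetherian. Since $\fL$ is graded-free, the PBW theorem \cite[Theorem 3.1]{Ri}, with Koszul signs, gives
\[
\op{gr}\cU=\op{Sym}_J\fL\simeq\op{Sym}_JE .
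\]

Filtrations on modules are assumed increasing, exhaustive and bounded below. A finitely generated module is always given a good filtration, that is, one with finitely generated associated graded.

\begin{lemma}\label{filtered}
\begin{enumerate}
\item Each $H^{-i}(\cU)$ is a finitely generated $U$-module.
\item Let $B$ be a filtered quotient dg algebra of $\cU$, and $M$ a filtered dg $\cU$-module. Then $H(B\Lt_\cU M)$ is a filtered $H^0(B)$-module whose associated graded is a subquotient of $H(\op{gr}B\Lt_{\op{gr}\cU}\op{gr}M)$.
\item $H_\BRST=\op{Ext}_\cU(J,J)$.
\item If $J$ is a local complete intersection, then $\g$ is projective, and the maps $E\to\g$ and $\cU\to U$ are quasi-isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
In each degree, $\op{Sym}_JE$ is finite over the Noetherian ring $\op{Sym}_JE^0$. Since $\op{gr}H(\cU)$ is a subquotient of its cohomology, (1) follows. For (2), take the spectral sequence of the two-sided bar complex over $k$, with the tensor product filtration.

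The complex $\cU\otimes_J\op{Sym}_J(\fL[1])$ is a semi-free resolution of $J$, as its associated graded is a Koszul complex. Hence $\op{Ext}_\cU(J,J)$ is the Chevalley-Eilenberg cohomology of $\fL$. The map from the Chevalley-Eilenberg complex of $\fL$ to $C$ is a quasi-isomorphism on the graded pieces of the filtration by polynomial degree. This filtration is finite in each cohomological degree, and (3) follows.

In the situation of (4), $\mathbb L_{J/O}$ is a projective module in degree $-1$, onto which $J\otimes_K\mathbb L_{K/O}$ surjects. So $E$ is quasi-isomorphic to a projective module in degree zero, and $\op{gr}\cU$ has no cohomology in negative degrees.
\end{proof}

The finiteness argument for (1) also applies in (2). Thus, if $\op{gr}B$ and $\op{gr}M$ are bounded above with finitely generated cohomology modules, then each $H^{-i}(B\Lt_\cU M)$ is finitely generated over $H^0(B)$.

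Let $F$ be the kernel of $\cU\to U$, and set $Q=\tau_{<0}(U\Lt_\cU J)$. This is a complex of $U$-modules with finitely generated cohomology, and there is a triangle
\begin{equation}\label{triangle}
Q\to U\Lt_\cU J\to J .
\end{equation}
As a $\cU$-module, $Q\simeq(F\Lt_\cU J)[1]$. In particular, its cohomology lies in degrees $\leq-2$.

\begin{defi}
The \emph{comparison map}
\[
\gamma:H(J,\g)=\op{Ext}_U(J,J)\to\op{Ext}_\cU(J,J)=H_\BRST
\]
is given by restriction along $\cU\to U$.
\end{defi}

By \eqref{triangle}, its cone is $\op{RHom}_U(Q,J)$. For $f\in O$, the BV complex restricts to the principal open set $X_f$, with enveloping algebras $\cU_f=J_f\otimes_J\cU$ and $U_f=J_f\otimes_JU$. Hence the cone of the comparison map on $X_f$ is
\begin{equation}\label{cone}
\op{RHom}_{U_f}(Q_f,J_f)=\op{RHom}_U(Q,J_f).
\end{equation}
For an ideal $\mathfrak a=(f_1,\dots,f_s)$ of $J$, the \v{C}ech complex
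\[
R\Gamma_{\mathfrak a}J=\Big(J\to\bigoplus_iJ_{f_i}\to\dots\to J_{f_1\cdots f_s}\Big)
\]
consists of $U$-modules. This gives the positive part of the conjecture.

\begin{prop}\label{positive}
Suppose that $J$ is a local complete intersection outside $V(\mathfrak a)$. Then $\gamma$ is bijective in degrees $p\leq1+\op{depth}_{\mathfrak a}J$. If $J$ is a local complete intersection, $\gamma$ is bijective in all degrees.
\end{prop}

\begin{proof}
By Lemma \ref{filtered}(4), $Q_f\simeq0$ for $f\in\mathfrak a$. By \eqref{cone}, the cone of $\gamma$ equals $\op{RHom}_U(Q,R\Gamma_{\mathfrak a}J)$, whose cohomology lies in degrees $\geq2+\op{depth}_{\mathfrak a}J$. For the last assertion take $\mathfrak a=J$.
\end{proof}

\section{Characterization of complete intersections}\label{ci}

We now prove the converse of Lemma \ref{filtered}(4), by measuring the fibers of $\cU$-modules.

Let $\p\subset J$ be a $\g$-stable prime. Set $A=J_\p$, let $\kappa$ be its residue field, and localize all data at $\p$. Since $\p$ is stable,
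\[
\overline\cU=\kappa\otimes_A\cU,\qquad\overline U=H^0(\overline\cU)
\]
are quotient algebras of $\cU$. Set $V=H(\kappa\otimes_AE)$. The algebra $H(\op{gr}\overline\cU)=\op{Sym}_\kappa V$ is generated by $\kappa$ and $V$, whose elements are represented by cycles of $\overline\cU$. The multiplicative spectral sequence of the filtration therefore degenerates, and
\begin{equation}\label{pbw}
\op{gr}H(\overline\cU)=\op{Sym}_\kappa V .
\end{equation}

In particular, $\op{gr}\overline U=\kappa[\theta]$, where $\theta=(\theta_1,\dots,\theta_r)$ is a basis of $V^0=\kappa\otimes_A\g$. So $\overline U$ is a Noetherian domain. The \emph{rank} of a $\overline U$-module is its dimension after extension to the division ring of fractions. It is additive in exact sequences. For finitely generated $N$, it equals the rank of $\op{gr}N$ over $\kappa[\theta]$. Indeed, independent elements of $\op{gr}N$ lift to independent elements of $N$. Conversely, a free submodule of rank $n$ forces the $j$-th filtration step of $N$ to have dimension at least $nj^r/r!-o(j^r)$.

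Let $M$ be a bounded above dg $\cU$-module with finitely generated cohomology modules. Since $\kappa\Lt_AM=\overline\cU\Lt_\cU M$, we may define
\[
r_M(t)=\sum_i\op{rank}_{\overline U}H^{-i}(\kappa\Lt_AM)\,t^i .
\]

\begin{prop}\label{rank}
Suppose that $A$ is not a complete intersection. Then $r_\cU\neq r_M$ for every such $M$ whose cohomology lies in finitely many non-positive degrees.
\end{prop}

\begin{proof}
Let $P(t)$ be the Poincar\'e series of $\kappa$ over $A$, and let $\varepsilon_n$ be the deviations of $A$ (Appendix \ref{app}).

We first show that $r_M\preceq qP$ for a polynomial $q$. By the long exact sequences of truncations, we may assume that $M$ is a finitely generated $U$-module. Lifting $\theta$ to generators of $\g$ makes $\op{gr}M$ a finite $A[\theta]$-module. By Lemma \ref{filtered}(2), the $i$-th coefficient of $r_M$ is at most the rank of $\op{Tor}^A_i(\kappa,\op{gr}M)$ over $\kappa[\theta]$. This rank is the $i$-th Betti number of the localization of $\op{gr}M$ over the local ring $A'=A[\theta]_{\p A[\theta]}$. The ring $A'$ is flat over $A$ and has maximal ideal $\p A'$, so its residue field has Poincar\'e series $P$. Lemma \ref{betti} gives the bound.

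Next, $\mathbb L_{K/O}$ is generated in degree $-1$. By Lemma \ref{linear}(1) and the transitivity triangle,
\[
\dim_\kappa V^{-i}=\dim_\kappa H^{-i-2}(\kappa\otimes\mathbb L_{J/O})=\varepsilon_{i+3}\qquad(i\geq1).
\]
The last equality counts the generators of a minimal model \cite[Section 7.2]{Av}. By \eqref{pbw}, $H(\overline\cU)$ is free over $\overline U$ on the monomials in a basis of $V^{<0}$. Thus
\begin{equation}\label{W}
r_\cU(t)=W(t):=\prod_{i\geq1\text{ odd}}(1+t^i)^{\varepsilon_{i+3}}\prod_{i\geq2\text{ even}}(1-t^i)^{-\varepsilon_{i+3}} .
\end{equation}
By Proposition \ref{growth}, there is no polynomial $q$ with $W\preceq qP$.
\end{proof}

\begin{theo}\label{lci}
For any function $S_0$ on a smooth affine variety, the following are equivalent:
\begin{enumerate}
\item the Jacobian ring $J$ is a local complete intersection;
\item $\cU\to U$ is a quasi-isomorphism;
\item $H^{-i}(\cU)=0$ for all sufficiently large $i$.
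\end{enumerate}
\end{theo}

\begin{proof}
In view of Lemma \ref{filtered}(4), only $(3)\Rightarrow(1)$ remains. Suppose that (1) fails. By Proposition \ref{rank}, applied to $M=\cU$, it suffices to find a $\g$-stable prime at which $J$ is not a complete intersection.

An ideal of a regular local ring is generated by a regular sequence if and only if its first Koszul homology is free over the quotient \cite[Proposition 1.4.9]{GL}. Redundant generators only add free summands. So $J$ fails to be a complete intersection exactly where $\g$ is not locally free. This locus is $V(\mathfrak a)$, where $\mathfrak a$ consists of those $a\in J$ for which $a\cdot\op{id}_\g$ lies in the image of $\g^*\otimes_J\g\to\op{End}_J(\g)$. The latter map commutes with Lie derivatives along $\g$, and these annihilate $\op{id}_\g$. Hence $\mathfrak a$ is $\g$-stable.

Let $\p$ be a minimal prime over $\mathfrak a$, and let $a\in\p$, $\xi\in\g$. In $(J/\mathfrak a)_\p$ we have $a^n=0$ for some $n$. Then $0=\xi^n(a^n)\equiv n!\,\xi(a)^n$ modulo $a$. So $\xi(a)\in\p$, and $\p$ is stable.
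\end{proof}

\begin{rem}
\begin{enumerate}
\item A compact object in the derived category of a ring has only finitely many nonzero self-Ext groups. So, unless $J$ is a local complete intersection, the derived category of $\cU$ is not that of any ordinary LR pair.
\item The complex $E$ resolves $\g$ if and only if $H^{-i}(\mathbb L_{J/O})=0$ for $i\geq3$. That this forces $J$ to be a local complete intersection is a case of a conjecture of Herzog \cite{He}, which we neither use nor settle.
\end{enumerate}
\end{rem}

\section{Critical points with nilpotent symmetries}\label{nilp}

In this section we pass from enveloping algebras to BRST cohomology itself.

Let $x$ be a $k$-rational critical point, with maximal ideal $\m\subset J$. We say that $x$ has \emph{nilpotent symmetries} if every symmetry vanishes at $x$ and acts nilpotently on $T_xX$. Then $\m$ is $\g$-stable, and we use the notation of section \ref{ci} with $\p=\m$. The algebra $\overline U$ is the enveloping algebra of the Lie algebra $\overline\g=\g/\m\g$. Its augmentation makes $k$ a left and right $U$-module. A left or right $U$-module is called \emph{unipotent} if it is a finite iterated extension of copies of $k$.

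\begin{lemma}\label{unipotent}
If $x$ has nilpotent symmetries, then
\begin{enumerate}
\item $\overline\g$ is nilpotent;
\item each $H^j_\m(J)$ is a filtered union of unipotent modules;
\item each $H^{-i}(k\Lt_\cU U)$ is a unipotent right module.
\end{enumerate}
\end{lemma}

\begin{proof}
Localize at $x$. Let $e$ be a $k$-linear combination of the degree zero generators $e_a$, and let $\xi$ be the corresponding symmetry. Every element of $\overline\g$ is represented in this way. By Engel's theorem, a finite-dimensional $U$-module is unipotent as soon as $\m$ and all such $\xi$ act nilpotently.

Consider finite modules $M$, over $O_x$ or $J_x$, with an action of $\xi$ satisfying the Leibniz rule. Call $M$ \emph{nil} if $\xi$ is nilpotent on $k\otimes M$. By the hypothesis, $\xi$ is then nilpotent modulo every power of the maximal ideal. Nil modules are closed under tensor products and quotients and, by the Artin-Rees lemma, under stable submodules. As $\op{Der}(O)_x$ is nil, so is $\g$. This proves (1).

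If $M$ is a nil $J_x$-module, lift the action of $\xi$ step by step to its minimal free resolution. All syzygies and all terms are nil. Hence $\xi$ is nilpotent on each $\op{Tor}^J_i(k,M)$ and, if $M$ has finite length, on each $\op{Ext}^j_J(M,J)$. These actions do not depend on the resolution, since two lifts differ by a $J$-linear null-homotopic map. It follows that $\xi$ is locally nilpotent on $H^j_\m(J)=\varinjlim\op{Ext}^j_J(J/\m^n,J)$. The annihilators of the ideals $\m^n$ in this Artinian module are finite-dimensional $U$-submodules, which proves (2).

The operator $[e,-]$ is nilpotent on each $V^{-i}$. For $i=0$ this is (1). For $i\geq1$, we have $V^{-i}=H^{-i-2}(k\otimes\mathbb L_{J/k})$, which is naturally the space of indecomposables of degree $i+3$ in $\op{Tor}^J(k,k)$ \cite[Section 7]{Qu}. By Lemma \ref{linear}(2), $[e,-]$ is the operator induced by $\xi$.

By Lemma \ref{filtered}(2), $H^{-i}(k\Lt_\cU U)$ is finite-dimensional. Let $y$ be either $e$ or an element of $\m$. The inner derivation $\op{ad}y$ acts on the bar complex computing $k\Lt_\cU U$. Since $y$ acts by zero on $k$, this action is homotopic to right multiplication by $-y$. So it suffices to show that $\op{ad}y$ is locally nilpotent on the cohomology of the associated graded complex $k\Lt_{\op{Sym}\fL}\op{gr}U$. For $y\in\m$ it acts there by zero. For $y=e$, filter by the degree of the factor $\op{gr}U$. This filtration is finite in each total order, and the Koszul resolution shows that its graded pieces have cohomology
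\[
\op{Sym}_k(V[1])\otimes\op{Tor}^J(k,\op{gr}_nU).
\]
The module $\op{gr}_nU$ is a quotient of $\g^{\otimes n}$, hence nil. So $\op{ad}e$ is locally nilpotent on both factors, which proves (3).
\end{proof}

\begin{theo}\label{nil}
Let $x$ be a critical point with nilpotent symmetries. Then $\gamma$ is bijective on all principal open subsets of some neighborhood of $x$ if and only if $x$ is an isolated critical point.

More precisely, suppose that $x$ is not isolated, and let $f_1,\dots,f_s\in O$ generate $\m$. Then $\gamma$ fails to be bijective on $X_f$ for some, possibly empty, product $f$ of the $f_i$. If $J$ is a local complete intersection away from $x$, it fails to be bijective on $X$.
\end{theo}

\begin{proof}
As all symmetries vanish at $x$, the partial derivatives of $S_0$ minimally generate the Jacobian ideal at $x$. So $J_x$ is a complete intersection if and only if $x$ is isolated. In that case Proposition \ref{positive} applies. Assume from now on that $x$ is not isolated.

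\emph{Step 1: $k\Lt_\cU F\not\simeq0$.} Suppose otherwise. Represent $Y=\overline U\Lt_\cU F$ by a bounded above complex of finite free $\overline U$-modules. It is exact modulo the augmentation ideal $\overline U_+$. Since $\overline\g$ is nilpotent, $\bigcap_n\overline U_+^{\,n}=0$. Hence a square matrix which is invertible modulo $\overline U_+$ is injective. So the rank of each differential of $Y$ is at least the rank of its reduction, and the cohomology of $Y$ has rank zero.

Write $Y=\overline U\Lt_{\overline\cU}\overline F$, with $\overline F=k\Lt_JF$. If a finitely generated $\overline U$-module $N$ has rank zero, then $\op{gr}N$ is annihilated by a nonzero element of $k[\theta]$. By Lemma \ref{filtered}(2), with $\overline\cU$ in place of $\cU$, the cohomology of $\overline U\Lt_{\overline\cU}N$ then has rank zero. Consequently, the highest cohomology module of $\overline F$ of positive rank would give a cohomology module of $Y$ of the same rank. Thus $r_F=0$ and $r_\cU=r_U$, contrary to Proposition \ref{rank}.

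\emph{Step 2: $k\Lt_UQ\not\simeq0$.} The highest nonzero cohomology module $H$ of $k\Lt_\cU F$ is unipotent by Lemma \ref{unipotent}(3). So $H\otimes_UJ$ surjects onto $H\otimes_Uk\neq0$. It follows that
\[
(k\Lt_\cU U)\Lt_UQ\simeq(k\Lt_\cU F\Lt_\cU J)[1]\not\simeq0 .
\]
The complex $k\Lt_\cU U$ is bounded above with unipotent cohomology. So the left-hand side would vanish if $k\Lt_UQ$ did.

\emph{Step 3.} By Step 2, there is a least $q$ with $\op{Ext}^q_U(Q,k)\neq0$. As $Q$ is represented by a bounded above complex of finite free $U$-modules, $\op{Ext}_U(Q,-)$ commutes with filtered unions. On filtered unions of unipotent modules, $\op{Ext}^{<q}_U(Q,-)$ therefore vanishes and $\op{Ext}^q_U(Q,-)$ is left exact. Let $j$ be the least integer with $H^j_\m(J)\neq0$. By Lemma \ref{unipotent}(2), this module contains $k$, and
\[
\op{Ext}^{q+j}_U(Q,R\Gamma_\m J)=\op{Ext}^q_U(Q,H^j_\m(J))\neq0 .
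\]
Hence $\op{RHom}_U(Q,J_f)\not\simeq0$ for some term $J_f$ of the \v{C}ech complex, and \eqref{cone} applies. If $J$ is a local complete intersection away from $x$, this term must be $J$ itself.
\end{proof}

\begin{cor}
Let $S_0$ be a homogeneous polynomial of degree at least two on $\mathbb A^n$, with finite stabilizer in the algebraic group $GL_n$. Then $\gamma$ is bijective on all principal open sets if and only if the projective hypersurface $S_0=0$ is smooth.
\end{cor}

\begin{proof}
The module of symmetries is graded. It contains no nonzero linear vector field, hence no nonzero constant one. So the origin has nilpotent symmetries. It is an isolated critical point exactly when the hypersurface is smooth, and it is then the only critical point.
\end{proof}

For example, $\gamma$ is not bijective on $\mathbb A^3$ for the nodal cubic $x_1^3+x_2^3+x_1x_2x_3$.

\section{The action $x_1x_2x_3$}\label{example}

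Theorem \ref{nil} concerns the natural map $\gamma$. In the final section we give an example in which no isomorphism \eqref{conj} exists at all.

Let $S_0=x_1x_2x_3$, so that $J=k[x_1,x_2,x_3]/(x_1x_2,x_1x_3,x_2x_3)$. The indices $i,j,l$ below are distinct. Set $h_i=x_j\partial_j-x_l\partial_l$ for $(i,j,l)$ in cyclic order, and let $\ft$ be the two-dimensional span of the $h_i$. The module of symmetries is $O\otimes\ft$, and
\[
\g=(J\otimes\ft)/(x_1h_1,x_2h_2,x_3h_3).
\]
The anchor is injective, so $\g$ is an involutive distribution on the critical locus, as in \cite[Section 6]{Pi}.

Give $x_i$ the \emph{weight} $\alpha_i$, the $i$-th basis vector of $\mathbb Z^3$, and set $\one=\alpha_1+\alpha_2+\alpha_3$. The \emph{total weight} is the sum of the coordinates. A weight defines a character of $\ft$, which is trivial exactly for the multiples of $\one$. Let $\tau$ be the cyclic permutation of the variables. There is an exact sequence of $U$-modules
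\begin{equation}\label{N}
0\to J\to\bigoplus_iJ_{x_i}\to N\to0,\qquad N=N_0\oplus\bigoplus_{i,\;b\geq1}k\,x_i^{-b},
\end{equation}
where $N_0=k^3/k(1,1,1)$ has weight zero and is annihilated by the $x_i$. Over $J_{x_i}=k[x_i^{\pm1}]$, the module $\g$ is that of all vector fields. There, all the theories under consideration compute the de Rham cohomology of the punctured line, which vanishes in degrees $\geq2$.

\begin{lemma}\label{rinehart}
$\op{Ext}^p_U(J,J)=0$ for $p\geq4$.
\end{lemma}

\begin{proof}
The algebra $U$ is the quotient of $J\rtimes\op{Sym}\ft$ by the relations $x_ih_i=0$. As a right $\op{Sym}\ft$-module,
\[
U=\op{Sym}\ft\oplus\bigoplus_{i,\;b\geq1}x_i^b\cdot\op{Sym}\ft/(h_i).
\]
For a weight $\alpha$, set $T_\alpha=U\Lt_{\op{Sym}\ft}k_\alpha$, so that $\op{Ext}_U(T_\alpha,N)=H(\ft,N\otimes k_{-\alpha})$. For $a\geq1$, let $M_{i,a}=x_i^ak[x_i]\subset J$. We have $\alpha_i(h_i)=0$ and $\alpha_i(h_j)\neq0$. Hence the nonzero cohomology modules of $T_0$ and $T_{a\alpha_i}$ are
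\begin{gather*}
H^0(T_0)=J,\qquad H^{-1}(T_0)=\textstyle\bigoplus_iM_{i,1},\\
H^0(T_{a\alpha_i})=M_{i,a},\qquad H^{-1}(T_{a\alpha_i})=M_{i,a+1}.
\end{gather*}
In degree $-1$ they are spanned by the Koszul cycles $x_i^b\otimes h_i$.

The character $a\alpha_i$ of $\ft$ does not occur in $N$, so $\op{Ext}_U(T_{a\alpha_i},N)=0$. Therefore
\[
\op{Ext}^p_U(M_{i,a},N)=\op{Ext}^{p-2}_U(M_{i,a+1},N)=\dots=0 .
\]
It follows that $\op{Ext}^p_U(J,N)=H^p(\ft,N)$, which vanishes for $p\geq3$. Now use \eqref{N}.
\end{proof}

Choose $R$ minimal, and choose $R$ and $d$ compatible with the weights and with $\tau$. Here $\partial_i\in K$ has weight $\one-\alpha_i$, and the weight of $e_a$ is that of $b_a$ minus $\one$. Let $E'$ be the minimal free resolution of $\g$, with a SH LR structure for which $E'\to\g$ is strict (\cite{LL}, \cite[Section 5]{Pi}). Its brackets are obtained by successively solving linear equations, so they can be chosen of weight zero. The Chevalley-Eilenberg cohomology of $E'$ is $H_{\rm res}(J,\g)$.

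\begin{lemma}\label{structure}
Each of $E$ and $E'$ has the form $J\otimes\ff$, with $\ff^{-n}$ of total weight $n$, and:
\begin{enumerate}
\item the differential is injective on $\ff^{<0}$;
\item $\ff^0=\ft$, the space $\ff^{-1}$ has a basis $e_i$ with $de_i=x_ih_i$, and $\ff^{-2}$ has a basis $e_{ji}$ with $de_{ji}=x_je_i$;
\item let $Z$ be the span of the six elements $x_le_{ji}$, and $\ff^{-3}_\one$ the weight $\one$ part of $\ff^{-3}$; then $d\ff^{-3}_\one$ is a $\tau$-stable hyperplane of $Z$ for $E$, and is all of $Z$ for $E'$;
\item the brackets of arity $\geq3$ vanish, and $\ff$ is a graded Lie algebra on which $\ft$ acts by the weights.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations of $\g$ form the module $\bigoplus_iM_{i,1}h_i$, and $M_{i,1}\cong J/(M_{j,1}\oplus M_{l,1})$. So the generators of $E'$ in degree $-n<0$ are indexed by the words of length $n$ in $1,2,3$ with no two equal consecutive letters. This proves (1)--(3) for $E'$.

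The ring $J$ has quadratic monomial relations, so it is Koszul \cite{Fr}. The generators of $R$, including the $x_i$, are dual to a graded Lie algebra $\pi$ with enveloping algebra $\op{Ext}_J(k,k)$, and the bracket of $\pi$ is dual to the quadratic part of $\delta$ \cite[Section 10.2]{Av}. Hence the generators of degree $-n$ have total weight $n+1$, and $\pi^{n+1}=[\pi^1,\pi^n]$. The latter equality is dual to (1). The Hilbert series of $J$ factors as
\[
\frac{1+2s}{1-s}=\frac{(1-s^2)^3(1-s^4)^3(1-s^6)^{11}\cdots}{(1-s)^3(1-s^3)^2(1-s^5)^6\cdots},
\]
so $\ff^0,\dots,\ff^{-3}$ have dimensions $2,3,6,11$. For $E'$ they are $2,3,6,12$. Together with (1) and $H^0(E)=\g$, this identifies $E$ with $E'$ in degrees $\geq-2$. It also shows that $d\ff^{-3}$ has codimension one among the cycles of degree $-2$ and total weight three. The weight of the quotient is $\tau$-invariant, hence equal to $\one$. This proves (2) and (3).

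An $n$-ary bracket of generators which has total weight $w$ has degree $2-n-w$. So it vanishes for $n\geq3$, and lies in $\ff$ for $n=2$. For $h\in\ft$, the difference between $[h,-]$ and the action by weights is a $J$-linear chain map which preserves $\ff$ and vanishes on $\ff^0$. By (1) and induction, it is zero.
\end{proof}

Let $C$ be the Chevalley-Eilenberg complex of $E$ or $E'$, and let $D=N\otimes_JC$ be the cokernel of $C\to\bigoplus_iC_{x_i}$. Then
\begin{equation}\label{shift}
H^p(C)=H^{p-1}(D)\qquad(p\geq3).
\end{equation}
By Lemma \ref{structure}(4) and the Cartan formula, the action of $\ft$ by weights is null-homotopic. Only the weights in $\mathbb Z\one$ therefore contribute to $H(C)$ and $H(D)$. In particular, these are finite-dimensional in each degree.

Let $D_b\subset D$ be the basic subcomplex. It consists of the $\ft$-invariant elements which do not involve the two ghosts $c^1,c^2$ of degree one. The invariant part of $D$ is $D_b\otimes\Lambda(c^1,c^2)$, and $dc^1,dc^2$ are basic. So it is obtained from $D_b$ by taking two successive cones of maps of degree two and weight zero.

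\begin{theo}\label{xyz}
For $S_0=x_1x_2x_3$ on $\mathbb A^3$:
\begin{enumerate}
\item $H^p(J,\g)=0$ for $p\geq4$, and the de Rham complex of $(J,\g)$ vanishes in degrees $\geq3$;
\item $\dim H^5_\BRST=1$ and $\dim H^5_{\rm res}(J,\g)=3$;
\item $\limsup_p(\dim H^p_\BRST)^{1/p}>1$.
\end{enumerate}
In particular, \eqref{conj} fails for infinitely many $p$, and the BV complex is not quasi-isomorphic to the Chevalley-Eilenberg complex of a resolution of $(J,\g)$.
\end{theo}

\begin{proof}
Part (1) follows from Lemma \ref{rinehart} and the fact that $\g$ has two generators.

(2) A ghost of degree $p$ has total weight $1-p$, so the total weights in $C^5$ are at least $-4$. The total weights in $D$ are non-positive, and its weight zero part lies in degrees $\leq2$. By \eqref{shift}, only the weight $-\one$ contributes to $H^5(C)=H^4(D)$. We work in this weight.

Set $\omega_{ij}=\alpha_j(h_i)=\pm1$, so that $\omega_{ji}=-\omega_{ij}$. The Leibniz rule gives $d[e_i,e_j]=\omega_{ij}(x_ie_j-x_je_i)$. Using Lemma \ref{structure}(1) and $(\alpha_i+\alpha_j)(h_l)=0$, we get
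\begin{equation}\label{brackets}
[e_i,e_j]=\omega_{ij}(e_{ij}-e_{ji}),\qquad d[e_l,e_{ji}]=-x_j[e_l,e_i].
\end{equation}
So the six brackets $[e_l,e_{ji}]$ span a three-dimensional subspace $B$ of $\ff^{-3}_\one$.

Let $D'\subset D_b$ be the subcomplex of elements with coefficients in $N_0$. It lies in degrees $\geq4$, and
\[
H^4(D')=\op{Hom}_k(\ff^{-3}_\one/B,N_0).
\]
The quotient $D''=D_b/D'$ is the sum over $l$ of the complexes
\[
x_l^{-1}\otimes\big((ke_{ij}\oplus ke_{ji})^*\longrightarrow k\,e_i^*e_j^*\big),
\]
placed in degrees $3$ and $4$, with differential dual to the bracket. By \eqref{brackets}, $H^4(D'')=0$ and $\dim H^3(D'')=3$.

The connecting map $H^3(D'')\to H^4(D')$ is injective. Indeed, up to sign, it sends $\sum_lx_l^{-1}\otimes\varphi_l$ to the restriction to $d\ff^{-3}_\one$ of the map
\[
Z\to N_0,\qquad\sum_lx_lv_l\mapsto(\varphi_1(v_1),\varphi_2(v_2),\varphi_3(v_3)).
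\]
If at least two $\varphi_l$ are nonzero, this map has rank two. If exactly one is nonzero, its kernel is a hyperplane which is not $\tau$-stable. By Lemma \ref{structure}(3), the restriction is nonzero in both cases.

Thus $D_b$ has no cohomology below degree four, and
\[
\dim H^5(C)=\dim H^4(D_b)=2(\dim\ff^{-3}_\one-3)-3 .
\]
This equals $1$ for $E$ and $3$ for $E'$.

(3) We compute the supertrace of $\tau$ on $D_b$, for the complex $E$. The use of M\"obius inversion to study the generators of a minimal model is classical; compare \cite{AH}.

For $g$ a power of $\tau$, let $\chi(g,s)$ and $\sigma(g,s)$ be the generating series, by total weight, of the supertraces of $g$ on $J$ and on the generators of $R$. Then $\chi(1,s)=(1+2s)/(1-s)$ and $\chi(\tau^{\pm1},s)=1$. As $R$ resolves $J$, we have $\log\chi(g,s)=\sum_n\sigma(g^n,s^n)/n$, and so
\begin{equation}\label{mobius}
\sigma(g,s)=\sum_{n\geq1}\frac{\mu(n)}n\log\chi(g^n,s^n).
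\end{equation}
Count the ghosts of degree $\geq2$ by minus their total weight. Their series is
\[
\eta(g,s)=-s^{-3}\big(\sigma(g,s)-\sigma_{\leq3}(g,s)\big),
\]
where $\sigma_{\leq3}$ is the Taylor polynomial of degree three. The series of $\tau$ on the algebra they generate is $\Phi=\exp\sum_n\eta(\tau^n,s^n)/n$, a power series in $u=s^3$. The series of $\tau$ on $N$ is $-1$, and $\tau$ permutes the weights outside $\mathbb Z\one$ freely. So the coefficient of $u^n$ in $-\Phi$ is the supertrace of $\tau$ on $H(D_b)$ in weight $-n\one$.

By \eqref{mobius}, the functions $\sigma(\tau,s)+\frac13\log(1+2u)$ and $\sigma(1,u)-\log(1+2u)$ are holomorphic for $|u|<2^{-1/2}$. So is the sum of the terms of $\log\Phi$ with $n\neq1,3$, which converges because $\eta(g,0)=0$. Hence
\[
\log\Phi=\tfrac13(u^{-1}-u^{-3})\log(1+2u)+\psi(u),
\]
with $\psi$ holomorphic for $0<|u|<2^{-1/2}$. Near $u=-\frac12$, the function $\Phi'/\Phi$ differs from $(u^{-4}-\frac13u^{-2})\log(1+2u)$ by a meromorphic function, so it is not meromorphic. The radius of convergence of $\Phi$ is therefore at most $\frac12$.

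The degree of a ghost in $D_b$ is at most twice the absolute value of its total weight. So the weight $-n\one$ part of $D_b$ lies in degrees $\leq6n$, and $\sum_p\dim H^p(D_b)t^p$ has radius of convergence at most $2^{-1/6}$. Finally, the long exact sequences of the two cones give
\[
\sum_p\dim H^p(D_b)\,t^p\preceq\frac1{(1-t^2)^2}\sum_p\dim H^p(D)\,t^p .
\]
By \eqref{shift}, the upper limit in (3) is at least $2^{1/6}$.
\end{proof}

\appendix
\section{Poincar\'e series of local rings}\label{app}

Let $A$ be a Noetherian local ring with residue field $\kappa$ and embedding dimension $e$. For a finite module $M$, set $P_M(t)=\sum_n\dim\op{Tor}^A_n(\kappa,M)t^n$. Write $P=P_\kappa=\sum_n\beta_nt^n$, and let $\rho$ be its radius of convergence. The deviations $\varepsilon_n\geq0$ are defined by
\[
P(t)=\prod_{n\text{ odd}}(1+t^n)^{\varepsilon_n}\prod_{n\text{ even}}(1-t^n)^{-\varepsilon_n}.
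\]
We use Avramov's theorem that $0<\rho<1$ if $A$ is not a complete intersection \cite[Section 8.2]{Av}.

Let $K^A$ be the Koszul complex on minimal generators of the maximal ideal, and set $h_j(M)=\dim_\kappa H^{-j}(K^A\otimes M)$.

\begin{lemma}\label{betti}
$P_M(t)\preceq P(t)\sum_{j=0}^eh_j(M)t^j$.
\end{lemma}

\begin{proof}
The complex $K^A\otimes M$ has Poincar\'e series $(1+t)^eP_M(t)$. It is an iterated extension of its shifted cohomology modules, which are $\kappa$-vector spaces.
\end{proof}

Divergence of a Poincar\'e series at its radius of convergence goes back to Anick \cite{An}. We include a proof of the form we need.

\begin{lemma}\label{diverge}
If $0<\rho<1$, then $P(\rho)=\infty$.
\end{lemma}

\begin{proof}
Let $\Omega^m$ be the $m$-th syzygy of $\kappa$. The sequence $0\to\Omega^{m+1}\to A^{\beta_m}\to\Omega^m\to0$ gives $h_j(\Omega^m)\leq\beta_mh_j(A)+h_{j-1}(\Omega^{m+1})$. Hence $h_j(\Omega^m)\leq\sum_{i=0}^j\beta_{m+i}h_{j-i}(A)$. Set $a_n=\beta_n\rho^n$, with $a_n=0$ for $n<0$. Lemma \ref{betti}, applied to $\Omega^m$, gives a constant $c$ such that
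\[
a_{m+n}\leq c\,\max_{0\leq i\leq e}a_{m+i}\cdot\max_{0\leq j\leq e}a_{n-j}\qquad(m,n\geq0).
\]
If $P(\rho)<\infty$, we may fix $m\geq1$ with $c\max_ia_{m+i}\leq\frac12$. Induction then gives $a_n=O(2^{-n/(m+e)})$, contrary to the definition of $\rho$.
\end{proof}

\begin{prop}\label{growth}
If $A$ is not a complete intersection, the series $W$ of \eqref{W} satisfies $W(t)/P(t)\to\infty$ as $t$ increases to $\rho$.
\end{prop}

\begin{proof}
Set $\varepsilon(t)=\sum_n\varepsilon_nt^n$, and let $\rho/2\leq t<\rho$. Since $\rho<1$, we have $\varepsilon(t^2)\leq P(\rho^2)<\infty$. Expanding the logarithms of the two products to first order therefore gives
\[
\log P(t)=\varepsilon(t)+O(1),\qquad\log W(t)=t^{-3}\varepsilon(t)+O(1).
\]
By Lemma \ref{diverge}, $\varepsilon(t)\to\infty$. As $t^{-3}\geq\rho^{-3}>1$, the difference $\log W(t)-\log P(t)$ tends to infinity.
\end{proof}

\end{document}
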